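\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Tset}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{Kolmogorov equations for measures with degenerate H\"older covariance: a trace condition for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

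\begin{abstract}
We study the measure valued Kolmogorov equation in a Hilbert space when the covariance of the noise is a H\"older continuous function of the state. The noise may be of trace class, and the linear part may be any generator that preserves the Cameron--Martin space. We show that uniqueness among signed measures is governed by the Schatten exponent $p$ of a Gramian of the linear equation. For $\beta$-H\"older coefficients with commuting values, or with square summable rows of H\"older constants, uniqueness holds if $\beta>p$ and can fail if $\beta<p$. For arbitrary operator valued coefficients it holds if $\beta>p/(1-p)$. The variation of the coefficient need not be small or compact.
\end{abstract}

\section{Introduction}

Throughout the paper $H$ is a real separable Hilbert space of infinite dimension, and $\mathcal M(H)$ is the space of finite signed Borel measures on $H$. We write $\mu(\varphi)=\int_H\varphi\,d\mu$. We deal with the stochastic equation
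\begin{equation}\label{e.spde}
dX_t=\big(AX_t+Gb(X_t)\big)dt+G\sigma(X_t)\,dW_t ,
\end{equation}
where $W$ is a cylindrical Wiener process. With $a=\sigma\sigma^*$, its Kolmogorov operator is
\[
K\varphi(x)=\tfrac12\Tr\big[a(x)\,GD^2\varphi(x)G\big]+\langle x,A^*D\varphi(x)\rangle+\langle b(x),GD\varphi(x)\rangle .
\]
Our question is how much regularity of $a$ is needed for $K$ to determine the evolution of measures. We fix $\beta\in(0,1]$ and denote the $\beta$-H\"older seminorm by $[\,\cdot\,]_\beta$.

\begin{Hypothesis}\label{h}
\begin{itemize}
\item[(i)] $A$ generates a strongly continuous semigroup $e^{tA}$. The operator $Q\in\mathcal L(H)$ is symmetric, non negative and one-to-one, $G=Q^{1/2}$, and $Q_t=\int_0^te^{sA}Qe^{sA^*}ds$ has finite trace.
\item[(ii)] $e^{tA}G=GS(t)$, where $S(t)\in\mathcal L(H)$ and $\sup_{t\le1}\|S(t)\|<\infty$.
\item[(iii)] The operators $a(x)$ are symmetric and $2I\le a(x)\le\Lambda I$. The map $b:H\to H$ is bounded and $[b]_\beta<\infty$.
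\end{itemize}
\end{Hypothesis}

Condition (ii) says that the Cameron--Martin space $G(H)$ is invariant. It holds whenever $Q$ commutes with the semigroup. We ask for no compactness or analyticity, and $A=0$ is allowed. The number $2$ in (iii) is a normalization, since a constant factor can be moved from $Q$ to $a$.

Let $R_t\varphi(x)=\int_H\varphi(e^{tA}x+y)N_{Q_t}(dy)$ be the Ornstein--Uhlenbeck semigroup, and put $\varphi_h(x)=e^{i\langle x,h\rangle}$. We use the test functions and the notion of solution of Manca \cite{Ma}. Thus $\mathcal I_A(H)$ is spanned by the real and imaginary parts of
\[
\varphi_{h,\tau}=\int_0^\tau R_s\varphi_h\,ds,\qquad \tau>0,\ h\in D(A^*).
\]
For these functions $K\varphi$ is bounded, see \eqref{e.Ktest} below.

\begin{Definition}\label{d}
A family $\{\mu_t\}_{t\ge0}\subset\mathcal M(H)$, Borel in $t$, is a \emph{solution of the measure equation} if $\int_0^T\|\mu_t\|_{TV}\,dt<\infty$ for all $T$ and
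\begin{equation}\label{e.meas}
\mu_t(\varphi)-\mu_0(\varphi)=\int_0^t\mu_s(K\varphi)\,ds,\qquad t\ge0,\ \varphi\in\mathcal I_A(H).
\end{equation}
\end{Definition}

The answer to our question is expressed through the Gramian
\[
O=\int_0^1Ge^{sA^*}e^{sA}G\,ds .
\]
It is one-to-one and of trace class, and $O=Q_1$ when $A$ is self-adjoint and commutes with $Q$. Let $(e_k)_{k\ge1}$ be an orthonormal basis with $Oe_k=\kappa_ke_k$ and $\kappa_1\ge\kappa_2\ge\cdots$. We set $a_{jk}(x)=\langle a(x)e_j,e_k\rangle$. Here is our main result.

\begin{Theorem}\label{t.1}
Assume Hypothesis \ref{h}, and let $\Tr O^p<\infty$ for some $p\in(0,1)$. Suppose that one of the following holds.
\begin{itemize}
\item[(a)] $\beta>p$, $a$ is $\beta$-H\"older in operator norm, and its values commute.
\item[(b)] $\beta>p$ and $\sup_j\sum_k[a_{jk}]_\beta^2<\infty$.
\item[(c)] $\beta>p/(1-p)$ and $a$ is $\beta$-H\"older in operator norm.
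\end{itemize}
Then there is a Markov transition function $\pi_t(x,\cdot)$, weakly continuous in $(t,x)$, such that for every $\mu_0\in\mathcal M(H)$ the only solution of the measure equation is
\[
\mu_t=\int_H\pi_t(x,\cdot)\,\mu_0(dx).
\]
Every weak mild solution of \eqref{e.spde} is a Markov process with transition function $\pi_t$. In particular, uniqueness in law holds for \eqref{e.spde}.
\end{Theorem}

Case (a) covers diagonal operators and multiplication operators. Case (b) covers banded matrices that are H\"older in operator norm. By Minkowski's inequality it also covers
\begin{equation}\label{e.nuc}
a(x)=\sum_is_i(x)B_i,\qquad \sum_i\big(\|s_i\|_\infty+[s_i]_\beta\big)\|B_i\|<\infty,
\end{equation}
with scalar functions $s_i$ and arbitrary bounded operators $B_i$. By (c), if $\kappa_k$ decays faster than every power, then any coefficient that is H\"older of any order in operator norm gives uniqueness.

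Our second result shows that the exponent in (a) and (b) is optimal.

\begin{Theorem}\label{t.2}
Let $A$ and $Q$ be diagonal in a common orthonormal basis, with eigenvalues $-\lambda_k\le0$ and $q_k$ such that
\[
1+\lambda_k\asymp k^{\alpha},\qquad q_k\asymp k^{-\gamma},\qquad \alpha,\gamma\ge0,\quad r:=\alpha+\gamma>1 .
\]
Let $0<\beta<1/r$ and $0<\varepsilon<1$. There is a coefficient $a$ of the form \eqref{e.nuc}, with commuting values, such that
\[
\|a(x)-3I\|\le\varepsilon,\qquad \|a(x)-a(y)\|\le\varepsilon|x-y|^\beta,
\]
and for which the measure equation with $b=0$ has two different probability solutions starting from $\delta_0$. They are the marginal laws of two weak mild solutions of \eqref{e.spde}.
\end{Theorem}

In this setting $\kappa_k\asymp k^{-r}$. So the critical exponent in (a) and (b) is exactly $1/r$, however the decay is shared between dissipation and smoothness of the noise. This includes the Gross operator ($A=0$), and the heat equation with colored noise in every dimension. As an application of Theorem \ref{t.1} we obtain the following.

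\begin{Corollary}\label{c}
Let $H=L^2(\Tset^d)$ and $Q=(I-\Delta)^{-s}$, $s\ge0$. Let $l>s+d$ be an integer, and let $g:H\to C^l(\Tset^d)$ be bounded and $\beta$-H\"older, with $g\ge c>0$. Uniqueness in law holds for
\[
dX_t=AX_t\,dt+g(X_t)\,Q^{1/2}dW_t
\]
in each of the following cases:
\begin{itemize}
\item[(i)] $\beta>d/(2s)$, and $A$ is any generator whose semigroup is bounded on the Sobolev space $H^s$ for $t\le1$ (for instance a smooth transport operator);
\item[(ii)] $\beta>d/(2s+2)$ and $A=\Delta$.
\end{itemize}
\end{Corollary}

We now compare these statements with earlier work. For constant covariance and Lipschitz drift, existence and uniqueness in the sense of Definition \ref{d} were proved in \cite{Ma}, by showing that $\mathcal I_A(H)$ is a core. For less regular drifts see \cite{BDR} and \cite[Chapter 10]{BKRS}.

In finite dimension, a bounded, continuous and uniformly elliptic covariance determines the law of the process \cite{SV}. Theorem \ref{t.2} shows that this is false in $H$, even for small H\"older perturbations of a constant operator. We have not found such an example in the literature.

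The known positive results are of two kinds. Those of the first kind allow degenerate noise, but require $a$ to be a trace class perturbation of a constant operator. This line starts with Gross \cite{Gr} and Piech \cite{Pi}, and continues with Cannarsa and Da Prato \cite{CDP} and Zambotti \cite{Za}. It excludes even $a(x)=s(x)I$.

Those of the second kind go beyond trace class perturbations, but need invertible noise and a smoothing semigroup. Athreya, Bass, Gordina and Perkins \cite{ABGP} and Bass and Perkins \cite{BP} treat $Q=I$ and diagonal $A$, under structural assumptions on the matrix $a_{jk}$. For $Q=I$ and diagonal $A$, Han \cite{H1} obtained uniqueness in law for general coefficients when $\beta>(1+p)/2$, using the coupling method of \cite{KS}. More recently Han \cite{H2,H3} treated the one-dimensional heat equation with a pointwise coefficient $g(u(\xi))$, and reached every positive exponent. That theorem uses the locality of the coefficient; it neither contains ours nor follows from it.

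Our proof freezes the coefficients only in the directions $e_k$ with $k\ge N$, and replaces them by their Gaussian means. In these directions the frozen equation smooths like a heat equation, whatever its dependence on the other variables. Hence the corresponding corner of the Hessian has Hilbert--Schmidt norm at most about $\kappa_N^{\beta/2}$ times the size of the whole Hessian. That size is in turn bounded by the sum, over dyadic $N$, of $N^{1/2}$ times the norm of the corner. The two bounds close when $\beta>p$. Related ideas are the partial Schauder estimates of Dong and Kim \cite{DK}, the use of auxiliary independent noise for dimension-free estimates by Krylov and Priola \cite{KP}, and the splitting of an additive part from an elliptic noise, used for instance in \cite{H2}. The counterexample rests on the converse fact that $N$ Gaussian coordinates detect a change of covariance larger than $N^{-1/2}$.

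We do not settle the endpoint $\beta=1/r$. For coefficients that are only H\"older in operator norm, with neither structure (a) nor (b), we locate the critical exponent in $[1/r,1/(r-1)]$ but do not determine it. Unlike in \cite{Ma}, our drift takes its values in $G(H)$.

Section 2 contains Gaussian estimates and the mild form of the measure equation. Sections 3, 4 and 5 contain the proofs of Theorem \ref{t.1}, Theorem \ref{t.2} and Corollary \ref{c}.

\section{Notations and preliminary results}

In Sections 2 and 3 the assumptions of Theorem \ref{t.1} are in force. We denote by $C_b^k(H)$ the functions that are bounded and continuous together with their derivatives up to order $k$. We fix $M\ge1$ with $\|e^{tA}\|,\|S(t)\|\le M$ for $t\le1$. Note that $S(t)$ is weakly continuous, because $\langle S(t)x,Gy\rangle=\langle e^{tA}Gx,y\rangle$ and $G(H)$ is dense.

Let $P_n$ be the orthogonal projection on the span of $e_1,\dots,e_n$, with $P_0=0$. For $m\ge0$ put
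\[
\Pi_m=I-P_{2^m-1},\qquad \Delta_m=\Pi_m-\Pi_{m+1}.
\]
Thus $\Pi_0=I$ and $\Delta_m$ has rank $2^m$. For a covariance operator $\Sigma$ we set
\[
|\Sigma|_*=\|\Sigma\|\ \text{ in cases (a) and (b)},\qquad |\Sigma|_*=\Tr\Sigma\ \text{ in case (c)}.
\]
In all three cases $\sup_j[a(\cdot)e_j]_\beta<\infty$.

For a symmetric $B\in\mathcal L(H)$ and $c\in H$ we write
\[
\cD[B,c]\varphi=\tfrac12\Tr\big[B\,GD^2\varphi\,G\big]+\langle c,GD\varphi\rangle,\qquad \cD=\cD[a-I,b].
\]
Then $K-\cD$ is the Ornstein--Uhlenbeck operator, which maps $R_s\varphi_h$ to $\partial_sR_s\varphi_h$ when $h\in D(A^*)$. With $h_s=e^{sA^*}h$ we therefore have
\begin{equation}\label{e.Ktest}
\begin{gathered}
K\varphi_{h,\tau}=R_\tau\varphi_h-\varphi_h+\int_0^\tau\cD R_s\varphi_h\,ds,\\
\cD R_s\varphi_h=\Big(i\langle b,Gh_s\rangle-\tfrac12\langle(a-I)Gh_s,Gh_s\rangle\Big)R_s\varphi_h .
\end{gathered}
\end{equation}

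\begin{Lemma}\label{l.trace}
If $GD^2\varphi(x)G$ is of trace class, then at the point $x$
\[
|\cD[B,c]\varphi|\le\sum_{m\ge0}\big(\|B\Delta_m\|_{\HS}+|\Delta_mc|\big)\big(\|\Pi_mGD^2\varphi\,G\Pi_m\|_{\HS}+|\Pi_mGD\varphi|\big).
\]
\end{Lemma}
\begin{proof}
A trace class operator $Z$ is the sum, in trace norm, of the operators
\[
\Pi_mZ\Pi_m-\Pi_{m+1}Z\Pi_{m+1}=\Delta_mZ\Pi_m+\Pi_{m+1}Z\Delta_m .
\]
The trace of $B$ times either term on the right is at most $\|B\Delta_m\|_{\HS}\|\Pi_mZ\Pi_m\|_{\HS}$ in absolute value. For the first order part use $I=\sum_m\Delta_m$.
\end{proof}

The next lemma is the only place where the structure of $a$ in (a) and (b) is used.

\begin{Lemma}\label{l.var}
Let $\zeta$ be a centered Gaussian variable in $H$ with covariance $\Sigma$.
\begin{itemize}
\item[(i)] For $f:H\to\Rset$ we have $\Var f(\zeta)\le4[f]_\beta^2\|\Sigma\|^\beta$.
\item[(ii)] There is $L$, depending only on $a$, such that for all $x$ and $j$
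\[
\EE\big|a(x+\zeta)e_j-\EE\,a(x+\zeta)e_j\big|^2\le L^2|\Sigma|_*^\beta .
\]
\end{itemize}
\end{Lemma}
\begin{proof}
(i) We may assume $[f]_\beta=1$ and $\ell=\|\Sigma\|^{1/2}>0$. The function $f_\ell(x)=\inf_y\{f(y)+\ell^{\beta-1}|x-y|\}$ has Lipschitz constant $\ell^{\beta-1}$ and satisfies $f-\ell^\beta\le f_\ell\le f$. The Gaussian Poincar\'e inequality \cite{Bo} gives $\Var f_\ell(\zeta)\le\ell^{2\beta-2}\|\Sigma\|=\ell^{2\beta}$, and (i) follows.

(ii) In case (b), apply (i) to each $a_{jk}$ and sum over $k$. In case (c), the left side is at most $\EE|a(x+\zeta)e_j-a(x)e_j|^2\le[a]_\beta^2(\Tr\Sigma)^\beta$.

In case (a), the operators $a(x)$ and $I$ generate a commutative $C^*$-algebra on the complexification of $H$. By the spectral theorem there is a probability measure $\nu_j$ on its characters $\chi$ such that $|Be_j|^2=\int|\chi(B)|^2\nu_j(d\chi)$ for all $B$ in the algebra. The left side is therefore $\int\Var\chi(a(x+\zeta))\,\nu_j(d\chi)$. Since $[\chi\circ a]_\beta\le[a]_\beta$, we conclude by (i).
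\end{proof}

\begin{Lemma}\label{l.gauss}
Let $\xi$ be a standard Gaussian variable in a finite dimensional Euclidean space $E$. For $\Phi\in C_b^2(E)$ and $\theta>0$,
\[
|\EE D\Phi(\theta\xi)|^2\le\theta^{-2}\Var\Phi(\theta\xi),\qquad
\|\EE D^2\Phi(\theta\xi)\|_{\HS}^2\le2\theta^{-4}\Var\Phi(\theta\xi).
\]
\end{Lemma}
\begin{proof}
Integration by parts gives $\EE\langle D\Phi(\theta\xi),z\rangle=\theta^{-1}\EE[\Phi(\theta\xi)\langle z,\xi\rangle]$ and, for symmetric $B$,
\[
\EE\Tr[BD^2\Phi(\theta\xi)]=\theta^{-2}\EE\big[\Phi(\theta\xi)(\langle B\xi,\xi\rangle-\Tr B)\big].
\]
The two weights are centered, with variances $|z|^2$ and $2\|B\|_{\HS}^2$.
\end{proof}

The trace condition enters through the quantities
\[
\Sigma_m(s)=s\,e^{sA}G\Pi_mGe^{sA^*},\qquad \omega_m(T)=\int_0^T|\Sigma_m(s)|_*^{\beta/2}\,\frac{ds}{s}.
\]

\begin{Lemma}\label{l.sum}
The series $\sum_m2^{m/2}\omega_m(T)$ converges for $T\le1$, and its sum tends to $0$ as $T\to0$.
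\end{Lemma}
\begin{proof}
For $s\le1$ and $z\in H$,
\[
s|e^{sA}Gz|^2\le M^2\int_0^s|e^{\tau A}Gz|^2d\tau\le C\min\big(\langle Oz,z\rangle,\,s|z|^2\big).
\]
Also $\kappa_k\le Ck^{-1/p}$, so $\min(\kappa_k,s)\le Cs^\delta k^{-(1-\delta)/p}$ for $\delta\in(0,1)$. For small $\delta$ we deduce
\[
\|\Sigma_m(s)\|\le Cs^\delta2^{-m(1-\delta)/p},\qquad \Tr\Sigma_m(s)\le Cs^\delta2^{m-m(1-\delta)/p}.
\]
Choose $\delta$ so that $\beta(1-\delta)/p>1$ in cases (a) and (b), and $\beta((1-\delta)/p-1)>1$ in case (c). The sum is then at most $CT^{\delta\beta/2}$.
\end{proof}

We turn to the mild form of the measure equation. The next two lemmas use only Hypothesis \ref{h} and the measurability of $a$.

\begin{Lemma}\label{l.mild}
A Borel family with $\int_0^T\|\mu_t\|_{TV}dt<\infty$ for all $T$ solves \eqref{e.meas} if and only if
\begin{equation}\label{e.mild}
\mu_t(\varphi)=\mu_0(R_t\varphi)+\int_0^t\mu_s(\cD R_{t-s}\varphi)\,ds
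\end{equation}
for all $t\ge0$ and all $\varphi=\varphi_h$, $h\in H$.
\end{Lemma}
\begin{proof}
Assume \eqref{e.meas} and let $h\in D(A^*)$. For $\chi\in C_c^\infty(0,\infty)$ put
\[
\psi^\chi=\int\chi(s)R_s\varphi_h\,ds=-\int\chi'(\tau)\varphi_{h,\tau}\,d\tau .
\]
By Fubini's theorem \eqref{e.meas} holds for $\psi^\chi$, and $K\psi^\chi=-\psi^{\chi'}+\cD\psi^\chi$. Fix $t$ and set $\psi_s=\psi^{\chi(\cdot-t+s)}$ for $s\le t$, so that $\dot\psi_s+K\psi_s=\cD\psi_s$.

Write $\psi_t=\psi_0+\int_0^t\dot\psi_s\,ds$. Apply \eqref{e.meas} to $\psi_0$ on $[0,t]$, and to each $\dot\psi_s$ on $[s,t]$. Fubini's theorem gives
\[
\mu_t(\psi_t)-\mu_0(\psi_0)=\int_0^t\mu_s(\dot\psi_s+K\psi_s)\,ds=\int_0^t\mu_s(\cD\psi_s)\,ds .
\]
Letting $\chi\to\delta_0$ we get \eqref{e.mild} for $h\in D(A^*)$, and by dominated convergence for all $h$.

Conversely, \eqref{e.mild} extends by linearity and integration to $\varphi=\varphi_{h,\tau}$ and to $\psi=R_\tau\varphi_h-\varphi_h$. Since $\int_0^tR_s\psi\,ds=R_t\varphi-\varphi$, integrating the identity for $\psi$ in time gives
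\[
\int_0^t\mu_s(\psi)\,ds=\mu_0(R_t\varphi-\varphi)+\int_0^t\mu_s\big(\cD(R_{t-s}\varphi-\varphi)\big)ds .
\]
The right side equals $\mu_t(\varphi)-\mu_0(\varphi)-\int_0^t\mu_s(\cD\varphi)ds$. By \eqref{e.Ktest} this is \eqref{e.meas}.
\end{proof}

By an \emph{It\^o process with characteristics} $(\hat a,\hat b)$ we mean a progressively measurable process
\[
Y_t=e^{tA}Y_0+\int_0^te^{(t-s)A}G\big(\hat b_s\,ds+\hat\sigma_s\,dW_s\big),\qquad \hat a_s=\hat\sigma_s\hat\sigma_s^* ,
\]
where $\hat b,\hat\sigma$ are bounded and progressively measurable, and $W$ is a cylindrical Wiener process in some Hilbert space. Put $\hat\cD_s=\cD[\hat a_s-I,\hat b_s]$. It\^o's formula for the real semimartingale $s\mapsto\langle Y_s,e^{(t-s)A^*}h\rangle$ gives, for $\varphi=\varphi_h$,
\begin{equation}\label{e.ito}
\EE\varphi(Y_t)=\EE R_t\varphi(Y_0)+\EE\int_0^t\hat\cD_sR_{t-s}\varphi(Y_s)\,ds .
\end{equation}

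\begin{Lemma}\label{l.dual}
Identity \eqref{e.ito} holds for all $\varphi\in C_b^2(H)$. Further, let $g$ be a Borel function on $[0,T]\times H$ such that $g(s,\cdot)$ is bounded in $C_b^2(H)$, and put $u(t)=\int_0^tR_{t-s}g(s)\,ds$. Then $GD^2u\,G$ is bounded in trace norm. For every solution of the measure equation,
\begin{equation}\label{e.dualmu}
\int_0^T\mu_t\big(g(T-t)\big)dt=\mu_0\big(u(T)\big)+\int_0^T\mu_t\big(\cD u(T-t)\big)dt ,
\end{equation}
and for every It\^o process with $Y_0=y$,
\begin{equation}\label{e.dualY}
\EE\int_0^Tg(T-t,Y_t)\,dt=u(T,y)+\EE\int_0^T\hat\cD_tu(T-t,Y_t)\,dt .
\end{equation}
\end{Lemma}
\begin{proof}
We have $D^2R_s\varphi=e^{sA^*}R_s(D^2\varphi)e^{sA}$. So the trace norm of $GD^2R_s\varphi\,G$ is at most $\|e^{sA}G\|_{\HS}^2\sup\|D^2\varphi\|$, which is integrable in $s$. This proves the claim on $u$.

For almost every $t$ we have $\int_0^t\|\mu_s\|_{TV}\|e^{(t-s)A}G\|_{\HS}^2ds<\infty$, since this is a convolution of integrable functions. For these $t$, \eqref{e.mild} extends to all $\varphi\in C_b^2(H)$. Indeed, approximate $\varphi$ by $\varphi\circ P_n$, and approximate $\varphi\circ P_n$ by trigonometric polynomials (cut off, periodize and take Fej\'er means). At each stage the derivatives up to order two stay bounded and converge pointwise in the strong topology, so dominated convergence applies.

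Now take $\varphi=g(T-t)$ in \eqref{e.mild} and integrate over $t\in[0,T]$. Since $\int_s^TR_{t-s}g(T-t)dt=u(T-s)$, we obtain \eqref{e.dualmu}. The same argument applies to \eqref{e.ito}, with no exceptional times, and gives \eqref{e.dualY}.
\end{proof}

\section{Proof of Theorem \ref{t.1}}

We first regularize the coefficients. We then prove an estimate that does not depend on the regularization, and deduce uniqueness and existence from it.

\subsection{The approximating equations}

Let $\rho_n$ be a smooth probability density on $P_nH$, supported in the ball of radius $1/n$. Define
\begin{align*}
a^n(x)&=I+\int P_n\big(a(P_nx-y)-I\big)P_n\,\rho_n(y)\,dy,\\
b^n(x)&=\int P_nb(P_nx-y)\,\rho_n(y)\,dy,
\end{align*}
and $\cD^n=\cD[a^n-I,b^n]$. These coefficients have the following properties.
\begin{itemize}
\item They are smooth, with bounded derivatives of all orders. The operator $a^n-I$ acts in $P_nH$, and $P_n\le a^n-I\le\Lambda P_n$.
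\item $[b^n]_\beta\le[b]_\beta$, and Lemma \ref{l.var}(ii) holds for $a^n$ with the same $L$. This follows from Minkowski's inequality and $|P_n\Sigma P_n|_*\le|\Sigma|_*$.
\item $b^n(x)\to b(x)$ and $a^n(x)y\to a(x)y$ for each $y\in H$, boundedly and uniformly for $x$ in compact sets. For $y=e_j$ this follows from the H\"older continuity of $a(\cdot)e_j$, and for general $y$ by density.
\end{itemize}
Let $W^1,W^2$ be independent cylindrical Wiener processes, and let $\cP^n_t$ be the transition semigroup of
\begin{equation}\label{e.approx}
dX^n=\big(AX^n+Gb^n(X^n)\big)dt+G\,dW^1+G\big(a^n(X^n)-I\big)^{1/2}dW^2 .
\end{equation}
The nonlinear coefficients are smooth and of finite rank, and the additive term does not enter the variation equations. So the mild solution is infinitely differentiable in its initial datum (see \cite[Section 9.1]{DPZ}, and \cite{AJKW} for higher orders). For $f\in C_b^\infty(H)$, the function $\cP^n_tf$ therefore has derivatives of all orders that are bounded for $t\le1$, with directional derivatives continuous in $(t,x)$. These bounds depend on $n$.

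Fix $f\in C_b^\infty(H)$ and put
\[
u_n(t)=\int_0^t\cP^n_sf\,ds,\qquad t\le1 .
\]
We claim that
\begin{equation}\label{e.back}
u_n(t)=\int_0^tR_{t-s}\big(f+\cD^nu_n(s)\big)ds .
\end{equation}
By \eqref{e.ito}, $(\cP^n_\delta-R_\delta)\psi=\int_0^\delta\cP^n_\tau\cD^nR_{\delta-\tau}\psi\,d\tau$ for $\psi\in C_b^2(H)$. Insert this in
\[
\cP^n_tf-R_tf=\sum_{j=0}^{N-1}R_{t-(j+1)\delta}(\cP^n_\delta-R_\delta)\cP^n_{j\delta}f,\qquad\delta=t/N,
\]
and let $N\to\infty$. As $\cD^n$ involves finitely many directional derivatives, dominated convergence gives $\cP^n_tf-R_tf=\int_0^tR_{t-s}\cD^n\cP^n_sf\,ds$. Integrating in $t$ proves \eqref{e.back}. Thus Lemma \ref{l.dual} applies to $u_n$, with $g=f+\cD^nu_n$.

\subsection{The main estimate}

\begin{Proposition}\label{p.main}
There are $T_0\in(0,1]$ and $C>0$, independent of $n$ and $f$, such that for all $m\ge0$, $t\le T_0$ and $x\in H$
\[
\|\Pi_mGD^2u_n(t,x)G\Pi_m\|_{\HS}+|\Pi_mGDu_n(t,x)|\le C\,\omega_m(1)\,[f]_\beta .
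\]
\end{Proposition}
\begin{proof}
Write $u=u_n$. For $T\le1$ let $U_m$ be the supremum of the left side over $t\le T$ and $x\in H$, and put
\[
\Theta=\sum_{2^j\le n}2^{j/2}U_j .
\]
These numbers are finite by Lemma \ref{l.dual}. Fix $t\le T$, $x\in H$, $m\ge0$ and $N\ge2^m$. Let $\Pi=P_N\Pi_m$ and $E=\Pi H$.

\medskip
\noindent\emph{Step 1: a partially frozen process.}
Let $W^0,W^1,W^2$ be independent cylindrical Wiener processes. By Hypothesis \ref{h}(ii),
\[
\zeta_s:=M^{-1}e^{sA}G\Pi W^0_s=\int_0^se^{(s-\tau)A}G\,M^{-1}S(\tau)\Pi\,dW^0_\tau .
\]
This is a centered Gaussian variable with covariance at most $\Sigma_m(s)$. Define
\[
\bar a(s,v)=\EE\,a^n(v+\zeta_s),\qquad \bar b(s,v)=\EE\,b^n(v+\zeta_s).
\]
Let $V$ be the mild solution on $[0,1]$, with $V_0=x$, of
\begin{multline*}
dV=\big(AV+G\bar b(s,V)\big)ds+G\big(I-M^{-2}S(s)\Pi S(s)^*\big)^{1/2}dW^1\\
+G\big(\bar a(s,V)-I\big)^{1/2}dW^2 .
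\end{multline*}
The first square root exists because $\|S(s)\|\le M$. The second one is of finite rank and Lipschitz in $V$, because $\bar a-I\ge P_n$. So $V$ is well defined, and it is independent of $W^0$.

For $z\in E$ set
\[
Y_s^z=V_s+\zeta_s+e^{sA}Gz .
\]
Adding the covariances of the three noises, we see that $Y^z$ is an It\^o process starting from $x+Gz$, with characteristics
\[
\hat a_s=\bar a(s,V_s),\qquad \hat b_s=\bar b(s,V_s).
\]
The point of the construction is that these depend neither on $z$ nor on $W^0$.

\medskip
\noindent\emph{Step 2: differentiation in the directions of $E$.}
For $w\in E$ define the random function
\[
\Phi_s(w)=\big[f+(\cD^n-\hat\cD_s)u(t-s)\big]\big(V_s+e^{sA}Gw\big).
\]
It is determined by $V_s$, and it belongs to $C_b^2(E)$ with a deterministic bound. By \eqref{e.back} and \eqref{e.dualY},
\[
u(t,x+Gz)=\int_0^t\EE\,\Phi_s\big(z+M^{-1}\Pi W^0_s\big)ds .
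\]
Differentiate once and twice at $z=0$. Then apply Lemma \ref{l.gauss}, conditionally on $V$, with $\theta=\sqrt s/M$. Since $s\le1$, we get
\begin{equation}\label{e.step2}
\|\Pi GD^2u(t,x)G\Pi\|_{\HS}+|\Pi GDu(t,x)|\le3M^2\int_0^t\EE\,v_s\,\frac{ds}{s},
\end{equation}
where $v_s^2$ is the conditional variance of $\Phi_s(M^{-1}\Pi W_s^0)$ given $V$.

\medskip
\noindent\emph{Step 3: the conditional variance.}
We have
\[
\Phi_s(M^{-1}\Pi W^0_s)=f(V_s+\zeta_s)+\cD[B,c]\,u(t-s,V_s+\zeta_s),
\]
where
\[
B=a^n(V_s+\zeta_s)-\bar a(s,V_s),\qquad c=b^n(V_s+\zeta_s)-\bar b(s,V_s).
\]
Given $V$, both $B$ and $c$ are centered. Apply Lemma \ref{l.var} to each of the $2^j$ columns of $B\Delta_j$ and to each of the $2^j$ entries of $\Delta_jc$. This gives
\[
\EE\big[\|B\Delta_j\|_{\HS}^2+|\Delta_jc|^2\,\big|\,V\big]\le2^j\big(L^2+4[b]_\beta^2\big)|\Sigma_m(s)|_*^{\beta}.
\]
Moreover $B\Delta_j=0$ and $\Delta_jc=0$ when $2^j>n$. We bound the variance of the first term by Lemma \ref{l.var}(i), and the $L^2$ norm of the second by Lemma \ref{l.trace} and Minkowski's inequality. The result is
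\[
v_s\le C|\Sigma_m(s)|_*^{\beta/2}\big([f]_\beta+\Theta\big).
\]
No regularity of $D^2u$ has been used in this bound.

\medskip
\noindent\emph{Step 4: conclusion.}
Insert the last bound in \eqref{e.step2}, let $N\to\infty$, and take the supremum over $t$ and $x$. With $C_0$ independent of $n,m,T,f$, we obtain
\[
U_m\le C_0\,\omega_m(T)\big([f]_\beta+\Theta\big).
\]
By Lemma \ref{l.sum} we can choose $T=T_0$ with $C_0\sum_m2^{m/2}\omega_m(T_0)\le\frac12$. Then $\Theta\le\frac12([f]_\beta+\Theta)$, so $\Theta\le[f]_\beta$. Hence $U_m\le2C_0\,\omega_m(1)[f]_\beta$.
\end{proof}

\subsection{Uniqueness of the solution}

By linearity it suffices to consider a solution with $\mu_0=0$. Let $f\in C_b^\infty(H)$ and $T\le T_0$. From \eqref{e.back} and \eqref{e.dualmu},
\[
\int_0^T\mu_t(f)\,dt=\int_0^T\mu_t\big((\cD-\cD^n)u_n(T-t)\big)dt .
\]
By Lemma \ref{l.trace} and Proposition \ref{p.main}, the function $(\cD-\cD^n)u_n(T-t)$ is bounded at $x$ by
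\[
C[f]_\beta\sum_m\omega_m(1)\Big(\|(a(x)-a^n(x))\Delta_m\|_{\HS}+|\Delta_m(b(x)-b^n(x))|\Big).
\]
The $m$-th bracket is at most $C2^{m/2}$ and tends to $0$ as $n\to\infty$. By Lemma \ref{l.sum} the whole sum is uniformly bounded and tends to $0$ at every $x$. Since $\int_0^T\|\mu_t\|_{TV}dt<\infty$, dominated convergence gives
\[
\int_0^T\mu_t(f)\,dt=0,\qquad T\le T_0 .
\]
Take for $f$ the real and imaginary parts of $\varphi_h$. The function $t\mapsto\mu_t(\varphi_h)$ is continuous by \eqref{e.mild}, so it vanishes on $[0,T_0]$. A finite measure is determined by its Fourier transform, hence $\mu_t=0$ for all $t\le T_0$. Repeating the argument from $T_0,2T_0,\dots$ proves uniqueness.

\subsection{Existence and the Markov property}

Let $x_n\to x$, and let $\mu_t^n$ be the law at time $t$ of the solution of \eqref{e.approx} starting from $x_n$. For $t\le T$ and $N\ge0$, the It\^o isometry gives
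\begin{equation}\label{e.tight}
\int_H|(I-P_N)(y-e^{tA}x_n)|^2\mu^n_t(dy)\le C_T\int_0^T\|(I-P_N)e^{sA}G\|_{\HS}^2\,ds .
\end{equation}
So the family $\{\mu^n_t:n\ge1,\ t\le T\}$ is tight and has bounded second moments. By \eqref{e.ito} it satisfies \eqref{e.mild} with $\cD^n$ in place of $\cD$. Together with the moment bound, this shows that the functions $t\mapsto\mu_t^n(\varphi_h)$ are equicontinuous.

Along a subsequence, $\mu^n_t$ therefore converges weakly for every $t$ to a weakly continuous family of probability measures. The functions $\cD^nR_s\varphi_h$ converge to the continuous function $\cD R_s\varphi_h$, boundedly and uniformly on compact sets. So the limit satisfies \eqref{e.mild}. It is the unique solution starting from $\delta_x$, and we call it $\pi_t(x,\cdot)$.

The measures $\pi_t(x_n,\cdot)$ inherit \eqref{e.tight}. The same compactness argument, combined with uniqueness, shows that $\pi_t(x,\cdot)$ is weakly continuous in $(t,x)$. By Fubini's theorem $\int\pi_t(x,\cdot)\mu_0(dx)$ is a solution for every $\mu_0\in\mathcal M(H)$. The Chapman--Kolmogorov identity follows from uniqueness.

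Finally let $X$ be a weak mild solution of \eqref{e.spde}, with filtration $(\mathcal F_t)$. Fix $s\ge0$ and $F\in\mathcal F_s$. By \eqref{e.ito}, applied conditionally on $F$, the measures $\mu_t=\PP(F\cap\{X_{s+t}\in\cdot\,\})$ satisfy \eqref{e.mild}. Hence $\mu_t=\EE[\mathbf 1_F\,\pi_t(X_s,\cdot)]$, which is the Markov property. \qed

\begin{Remark}
For $\lambda>0$, no non zero measure $\nu$ annihilates $(\lambda-K)\mathcal I_A(H)$. Otherwise $e^{\lambda t}\nu$ would be a solution, whereas every solution has bounded total variation. This is the counterpart of the core property proved in \cite{Ma}.
\end{Remark}

\section{Proof of Theorem \ref{t.2}}

In this section $(e_k)$ is the common eigenbasis of $A$ and $Q$, and $x_k=\langle x,e_k\rangle$. We divide the coordinates into blocks. The sign of a small correlation inside each block is read from the next block. We show that a sign imposed on an arbitrarily distant block reaches the first one.

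\subsection{The coefficient}

Let $\eta=(1-r\beta)/4$. Let $\nu\ge3$ be an integer, to be chosen large, and put
\[
N_n=\nu^n,\qquad \varepsilon_n=N_n^{-1/2+\eta},\qquad \delta_n=N_n^{-r/2}.
\]
Block $n$ consists of the $N_n$ pairs $(k,k')$ with $N_n\le k<2N_n$ and $k'=k+N_n$. For $x\in H$ let $x'=(x_k)$ and $x''=(x_{k'})$ be the two halves of block $n$, seen as vectors of $\Rset^{N_n}$, and set
\[
Z_n(x)=|x'+x''|-|x'-x''| .
\]
This function is $2$-Lipschitz. Since $|x'+x''|^2-|x'-x''|^2=4\langle x',x''\rangle$,
\begin{equation}\label{e.Z}
Z_n(x)\ge\frac{2\langle x',x''\rangle}{(|x'|^2+|x''|^2)^{1/2}}\qquad\text{if }\langle x',x''\rangle>0 .
\end{equation}
Let $J_n$ exchange $e_k$ and $e_{k'}$ for each pair of block $n$, and vanish on the other basis vectors. With $\phi(z)=\max(-1,\min(1,z))$ we define
\[
s_n(x)=\phi\big(Z_{n+1}(x)/\delta_{n+1}\big),\qquad a(x)=3I+\sum_{n\ge n_0}\varepsilon_ns_n(x)J_n .
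\]
The $J_n$ act on orthogonal subspaces, so the values of $a$ commute. Moreover
\[
\varepsilon_n[s_n]_\beta\le2\varepsilon_n\delta_{n+1}^{-\beta}=2\nu^{r\beta/2}N_n^{-\eta}.
\]
Thus $a$ has the form \eqref{e.nuc}. Once $\nu$ is fixed, the two bounds in Theorem \ref{t.2} hold for $n_0$ large. We take $\sigma=a^{1/2}$.

\subsection{The truncated systems}

Fix $l>n_0$. Replace $s_l$ by the constant $1$, and $s_n$ by $0$ for $n>l$. The resulting equation, with $X_0=0$, is solved explicitly by stochastic convolutions: first block $l$, then block $l-1$, and so on.

Let $\mathcal G_n$ be the $\sigma$-algebra generated by the Brownian motions of the blocks of index larger than $n$. The process $s_n(X_t)$ is $\mathcal G_n$-measurable. Given $\mathcal G_n$, the pairs of block $n$ are independent and centered Gaussian. For $n_0\le n\le l$ put
\[
w_n(t)=\mathbf 1\{s_n(X_t)\ne1\},\qquad \mathcal E_n=\int_0^1t^{-1/2}\,\EE w_n(t)\,dt .
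\]
Then $\mathcal E_l=0$.

\begin{Lemma}\label{l.rec}
There is $C_*\ge1$, independent of $\nu,n_0,l$, such that for $\nu$ large enough
\[
\mathcal E_{n-1}\le C_*\big(\mathcal E_n+N_n^{-\eta/2}\big),\qquad n_0<n\le l .
\]
\end{Lemma}
\begin{proof}
Write $N=N_n$. All indices of block $n$ lie in $[N,3N)$. So $1+\lambda_k\asymp N^\alpha$ and $q_k\asymp N^{-\gamma}$ on the block, with constants independent of $\nu$ and $n$. The same is true of every constant below. For $0<t\le1$ put
\[
\theta(t)=\min(t,N^{-\alpha}),\qquad v=N^{-\gamma}\theta(t).
\]
Given $\mathcal G_n$, each coordinate of block $n$ has variance at most $Cv$ at time $t$, and
\[
\EE\big[X_{t,k}X_{t,k'}\,\big|\,\mathcal G_n\big]=\varepsilon_n\sqrt{q_kq_{k'}}\int_0^te^{-(\lambda_k+\lambda_{k'})(t-\tau)}s_n(X_\tau)\,d\tau .
\]
Since $s_n\ge1-2w_n$, summing over the pairs gives
\[
\EE\big[\langle X_t',X_t''\rangle\,\big|\,\mathcal G_n\big]\ge\varepsilon_nNv\,\big(c_1-C_1\bar w(t)\big),
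\]
where, for a constant $c_0>0$,
\[
\bar w(t)=\frac1{\theta(t)}\int_0^te^{-c_0N^\alpha(t-\tau)}w_n(\tau)\,d\tau .
\]
The conditional mean of $|X_t'|^2+|X_t''|^2$ is at most $C_2Nv$. By independence, this variable and $\langle X_t',X_t''\rangle$ have conditional variance at most $CNv^2$.

Suppose $\bar w(t)\le c_1/(2C_1)$, which is a $\mathcal G_n$-measurable event. By Chebyshev's inequality,
\[
\langle X_t',X_t''\rangle\ge\tfrac14c_1\varepsilon_nNv\qquad\text{and}\qquad|X_t'|^2+|X_t''|^2\le2C_2Nv ,
\]
except with conditional probability at most $C/(\varepsilon_n^2N)=CN^{-2\eta}$. When both inequalities hold, \eqref{e.Z} and $\theta(t)\ge tN^{-\alpha}$ give
\[
Z_n(X_t)\ge c\,\varepsilon_n\sqrt{Nv}\ge c\,N^\eta t^{1/2}\delta_n .
\]
If $t\ge N^{-\eta}$ and $c\,\nu^{\eta/2}\ge1$, the right side is at least $\delta_n$, so $s_{n-1}(X_t)=1$. By Markov's inequality for $\bar w$ we conclude that
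\[
\EE w_{n-1}(t)\le C\,\EE\bar w(t)+CN^{-2\eta},\qquad N^{-\eta}\le t\le1 .
\]
Multiply by $t^{-1/2}$ and integrate. The interval $[0,N^{-\eta}]$ contributes at most $2N^{-\eta/2}$ to $\mathcal E_{n-1}$. Since $1/\theta(t)\le1/t+N^\alpha$, we also have
\[
\int_\tau^1\frac{t^{-1/2}}{\theta(t)}\,e^{-c_0N^\alpha(t-\tau)}dt\le\big(2+c_0^{-1}\big)\tau^{-1/2}.
\]
Hence $\int_0^1t^{-1/2}\EE\bar w(t)\,dt\le C\mathcal E_n$, and the lemma follows.
\end{proof}

We now fix $\nu$ so large that Lemma \ref{l.rec} applies and $\nu^{\eta/2}\ge8C_*$. Iterating from $\mathcal E_l=0$, we find
\[
\mathcal E_{n_0}\le\sum_{n>n_0}C_*^{\,n-n_0}\nu^{-n\eta/2}\le\sum_{n\ge1}8^{-n}<\tfrac12 .
\]
Therefore, for every $l$,
\begin{equation}\label{e.sign}
\int_0^1t^{-1/2}\,\EE\,s_{n_0}(X_t)\,dt\ge2-2\mathcal E_{n_0}\ge1 .
\end{equation}

\subsection{Conclusion of the proof}

Each coordinate of the truncated system has a linear drift and a bounded diffusion coefficient, uniformly in $l$. So the laws are tight in $C([0,\infty);\Rset)^{\mathbb N}$. Let $X$ be distributed according to a limit point as $l\to\infty$.

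The coefficients of any finite set of coordinates are continuous functions of finitely many coordinates, and do not depend on $l$ when $l$ is large. Thus $X$ solves the martingale problem of the full system. Inverting the $2\times2$ blocks of $G\sigma(X)$ and using L\'evy's theorem, we obtain a cylindrical Wiener process for which \eqref{e.spde} holds coordinate by coordinate. By Fatou's lemma $\EE|X_t|^2\le3\Tr Q_t$. So $X$ is a weak mild solution in $H$ with $X_0=0$. By \eqref{e.ito} and Lemma \ref{l.mild}, its marginal laws solve the measure equation. The function $s_{n_0}$ is bounded and continuous and depends on finitely many coordinates, so \eqref{e.sign} holds for $X$.

Let $\iota$ be the isometry of $H$ that changes the sign of the half $x''$ in every block. It commutes with $A$ and $Q$. Also $s_n(\iota x)=-s_n(x)$ and $\iota J_n\iota=-J_n$, whence $a(\iota x)=\iota\,a(x)\,\iota$. It follows that $\iota X$ is another weak mild solution starting from $0$. For $\iota X$ the integral in \eqref{e.sign} is at most $-1$. The two families of marginal laws are therefore different. \qed

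\section{Proof of Corollary \ref{c}}

Write $g(x)\,G=G\sigma(x)$, where $\sigma(x)=G^{-1}g(x)G$. The functions $g(x)$ and $1/g(x)$ are bounded in $C^l(\Tset^d)$, so they are uniformly bounded multipliers of $H^s=G(H)$. Hence $a=\sigma\sigma^*$ is bounded and uniformly positive. After multiplying $Q$ by a constant and dividing $a$ by the same constant, we may assume $a\ge2I$.

Expand $g(x)=\sum_{j\in\mathbb Z^d}g_j(x)\chi_j$ in the real trigonometric basis. Then
\[
\|g_j\|_\infty+[g_j]_\beta\le C(1+|j|)^{-l},\qquad \|G^{-1}\chi_jG\|\le C(1+|j|)^s .
\]
Since $l>s+d$, the map $\sigma$ has the form \eqref{e.nuc}. That class is stable under adjoints and products, so $a$ has the form \eqref{e.nuc} too. Thus the condition on $a$ in Theorem \ref{t.1}(b) is satisfied.

In case (i), Hypothesis \ref{h}(ii) is the assumed bound on $H^s$. We have $O\le M^2Q$, so $\kappa_k\le Ck^{-2s/d}$. In case (ii), $A$ commutes with $Q$ and $\kappa_k\asymp k^{-(2s+2)/d}$. In both cases $\Tr O^p<\infty$ for some $p<\beta$, and Theorem \ref{t.1} applies. \qed

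\begin{thebibliography}{99}

\bibitem{AJKW} A. Andersson, A. Jentzen, R. Kurniawan and T. Welti, \emph{On the differentiability of solutions of stochastic evolution equations with respect to their initial values}, Nonlinear Anal. 162 (2017), 128--161.

\bibitem{ABGP} S. R. Athreya, R. F. Bass, M. Gordina and E. A. Perkins, \emph{Infinite dimensional stochastic differential equations of Ornstein--Uhlenbeck type}, Stochastic Process. Appl. 116 (2006), 381--406.

\bibitem{BP} R. F. Bass and E. A. Perkins, \emph{On uniqueness in law for parabolic SPDEs and infinite-dimensional SDEs}, Electron. J. Probab. 17 (2012), no. 36.

\bibitem{Bo} V. I. Bogachev, \emph{Gaussian Measures}, Amer. Math. Soc., 1998.

\bibitem{BDR} V. I. Bogachev, G. Da Prato and M. R\"ockner, \emph{Uniqueness for solutions of Fokker--Planck equations on infinite dimensional spaces}, Comm. Partial Differential Equations 36 (2011), 925--939.

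\bibitem{BKRS} V. I. Bogachev, N. V. Krylov, M. R\"ockner and S. V. Shaposhnikov, \emph{Fokker--Planck--Kolmogorov Equations}, Amer. Math. Soc., 2015.

\bibitem{CDP} P. Cannarsa and G. Da Prato, \emph{Infinite-dimensional elliptic equations with H\"older-continuous coefficients}, Adv. Differential Equations 1 (1996), 425--452.

\bibitem{DPZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge Univ. Press, 2014.

\bibitem{DK} H. Dong and S. Kim, \emph{Partial Schauder estimates for second-order elliptic and parabolic equations}, Calc. Var. Partial Differential Equations 40 (2011), 481--500.

\bibitem{Gr} L. Gross, \emph{Potential theory on Hilbert space}, J. Funct. Anal. 1 (1967), 123--181.

\bibitem{H1} Y. Han, \emph{Exponential ergodicity of stochastic heat equations with H\"older coefficients}, arXiv:2211.08242.

\bibitem{H2} Y. Han, \emph{Stochastic heat equation with nondegenerate H\"older diffusion coefficient: uniqueness below the three-fourth threshold}, arXiv:2608.01279.

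\bibitem{H3} Y. Han, \emph{Weak uniqueness for the stochastic heat equation with nondegenerate diffusion: the full H\"older regime}, arXiv:2611.07310.

\bibitem{KP} N. V. Krylov and E. Priola, \emph{Poisson stochastic process and basic Schauder and Sobolev estimates in the theory of parabolic equations}, Arch. Ration. Mech. Anal. 225 (2017), 1089--1126.

\bibitem{KS} A. Kulik and M. Scheutzow, \emph{Well-posedness, stability and sensitivities for stochastic delay equations: a generalized coupling approach}, Ann. Probab. 48 (2020), 3041--3076.

\bibitem{Ma} L. Manca, \emph{Kolmogorov equations for measures}, arXiv preprint, March 2007.

\bibitem{Pi} M. A. Piech, \emph{A fundamental solution of the parabolic equation on Hilbert space}, J. Funct. Anal. 3 (1969), 85--114.

\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

\bibitem{Za} L. Zambotti, \emph{An analytic approach to existence and uniqueness for martingale problems in infinite dimensions}, Probab. Theory Related Fields 118 (2000), 147--168.

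\end{thebibliography}

\end{document}
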